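# Stronger randomized time-space lower bounds for classical and quantum Merlin–Arthur proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that linear-time Merlin–Arthur protocols cannot be simulated by two-sided-error randomized random-access machines in time $n^c$ and space $n^{o(1)}$, for any $c<2\cos(\pi/7)\approx1.8019$. With a quantum verifier, the bound holds for every $c<2$. The best previous exponents, due to Mudigonda and Williams, were $1.465$ and $1.5$. The main new tool is a way to verify the checkpoints of a small-space computation using a short random seed that Merlin sees in advance.

## 1. Introduction

Let $\mathsf{MATIME}[n]$ be the class of languages with linear-time Merlin–Arthur protocols. Let $\mathsf{QCMATIME}[n]$ be the analogous class with a classical proof and a quantum verifier. Let $\mathsf{BPTISP}[t,s]$ be the class of languages decided with two-sided bounded error by random-access machines in time $O(t)$ and space $O(s)$.

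### Previous results

All the following bounds are against machines using space $n^{o(1)}$.

- **Deterministic machines.** Williams [W], building on [FLvMV], proved that nondeterministic linear time requires time $n^c$ for every $c<2\cos(\pi/7)$. Buss and Williams [BW] showed that this is optimal for the standard alternation-trading rules. Mudigonda and Williams [MW] obtained the exponent $(3+\sqrt3)/2\approx2.366$ for $\mathsf{QCMATIME}[n]$.
- **Two-sided-error machines.** Work of Diehl and van Melkebeek [DvM] and Diehl [D] gave the exponent $\sqrt2$ for $\mathsf{MATIME}[n]$. The third main theorem of [MW] improved it to the real root of $x^3-x^2-1$, about $1.465$, and gave the exponent $1.5$ for $\mathsf{QCMATIME}[n]$. To my knowledge these have remained the best bounds.

### New results

We improve both randomized bounds.

**Theorem 1.** For every $c<2\cos(\pi/7)$ there is $\delta>0$ such that
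$$\mathsf{MATIME}[n]\not\subseteq\mathsf{BPTISP}[n^c,n^\delta].$$

**Theorem 2.** For every $c<2$ there is $\delta>0$ such that
$$\mathsf{QCMATIME}[n]\not\subseteq\mathsf{BPTISP}[n^c,n^\delta].$$

| Proof system | Previous exponent [MW] | This paper |
|---|---|---|
| $\mathsf{MATIME}[n]$ | $1.465\ldots$ | $1.8019\ldots$ |
| $\mathsf{QCMATIME}[n]$ | $1.5$ | $2$ |

Both theorems concern languages, with no promise and no advice. Theorem 1 matches the best exponent known for $\mathsf{MATIME}[n]$ even against deterministic machines. Theorem 2 reaches a threshold identified in [MW]: they observe that any exponent above $2$ would give a superlinear lower bound for MAJ-SAT on randomized small-space machines.

We do not raise the deterministic exponent $2.366$. As a supplement, we extend it to one-sided error, which needs only known ideas. Let $\mathsf{coRTISP}$ be the variant of $\mathsf{BPTISP}$ in which members are accepted with probability $1$.

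**Theorem 3.** For every $c<(3+\sqrt3)/2$ there is $\delta>0$ such that $\mathsf{QCMATIME}[n]\not\subseteq\mathsf{coRTISP}[n^c,n^\delta]$.

The bounds in [MW] also hold for the subclasses $\exists\cdot\mathsf{BPTIME}[n]$ and $\exists\cdot\mathsf{BQTIME}[n]$. We make no claim about those subclasses.

### The idea

A small-space computation can be verified by guessing *checkpoints*, its configurations at regular intervals [Ne]. The deterministic lower bounds repeatedly add checkpoints to the computation that verifies the previous checkpoints.

If that computation is randomized, its coins must be fixed before Merlin can supply checkpoints for it. He can then choose the earlier checkpoints so that those coins fail. A union bound over all choices of $N$ checkpoints costs a factor $N$ in time, which cancels the gain. For general protocols, this cost is necessary for black-box simulations [D, Wa].

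We use two new ingredients.

1. **Isolating one error.** Arthur tests a random sublist of the checkpoints. With noticeable probability, a false sequence yields a false sublist that has a very short description. A union bound over these descriptions shows that one short seed works against every false sequence.
2. **Certifying bad seeds.** On an unlucky seed, this test may not have bounded error, so it does not define a language. We repair this by letting Merlin prove that the seed is bad. He does so using the same test with the same seed.

The surrounding inductions follow [FLvMV, W]. The use of Nisan's generator comes from [DvM], and the use of Grover search from [MW]. Isolation by random sets of geometrically decreasing density goes back to [VV]. Treating few errors and many errors differently is in the spirit of batch verification [RRR].

## 2. Conventions

### Machines and protocols

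Machines have random access to a read-only input. Randomized machines read each random bit once.

A *protocol* for a set $V$ has a verifier, Arthur, with random access to the input and to a classical proof. For every member of $V$, some proof is accepted with probability at least $2/3$. For every nonmember, every proof is accepted with probability at most $1/3$. We always take Arthur's time bound to be at least the length of his input and proof.

As in [MW], a quantum Arthur can also apply gates from a fixed universal set and query the input and proof in superposition. Sections 2–4 apply to either kind of Arthur, except for Lemma 7.

### The hypothesis

Fix a rational $c>1$. To prove a theorem by contradiction, we assume:

> **(H)** For every $\delta>0$, every language with a linear-time protocol is in $\mathsf{BPTISP}[n^c,n^\delta]$.

Our constructions depend on a small parameter $\delta$, the reciprocal of an integer, which is chosen last.

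### Scale

An *instance* is a pair $I=(n,X)$, where the *scale* $n\ge2$ is written in binary. From now on, resources are measured in terms of the scale. We write
$$f\lesssim g\quad\text{if}\quad f=O(n^{K\delta}g)\text{ for a constant }K\text{ independent of }\delta.$$
Machines and the constant in $O(\cdot)$ may depend on $\delta$. Polylogarithmic factors are $\lesssim1$, as is any fixed power of a quantity that is $\lesssim1$.

In each statement below, the constants $K$ in the conclusion depend only on those in the hypothesis and on the displayed exponents. Each proof uses a number of steps depending only on $c$. Hence the final $K$ is independent of $\delta$. All exponents are rational, and all resource bounds are explicit, easily computed functions.

A problem has *size $z$* if its instances have length $\lesssim n^z$. Ill-formed inputs are rejected. A machine is *small-space* if it uses space $\lesssim1$. Let $\mathrm{Det}(z,d)$ be the class of problems of size $z$ decided by deterministic small-space machines in time $\lesssim n^d$. Define $\mathrm{Rand}(z,d)$ in the same way with two-sided bounded error.

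### Seeded protocols

A *seeded protocol* for a problem $P$ consists of a seed length $\ell(n)\lesssim1$, a set $V$ of pairs $(I,r)$ with $r\in\{0,1\}^{\ell(n)}$, and a protocol for $V$, such that:

- **(S1)** if $I\in P$, then $(I,r)\in V$ for every $r$;
- **(S2)** if $I\notin P$, then $\Pr_r[(I,r)\in V]\le1/2$.

The protocol for $V$ must have bounded error on *every* pair $(I,r)$. We call the bound in (S2) the *seed error*. An ordinary protocol is a seeded protocol with an empty seed. A protocol, seeded or not, has *cost $y$* if its proof length and time are $\lesssim n^y$.

We use three standard operations.

- Arthur's error drops to $2^{-\lambda}$ by taking the majority of $O(\lambda)$ runs on the same proof.
- The seed error drops to $2^{-\lambda}$ by taking $\lambda$ independent seeds and requiring membership in $V$ for all of them.
- If $V$ has a protocol, so does a projection $\{x:\exists v\ (x,v)\in V\}$, since Merlin can supply $v$.

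For $\lambda\lesssim1$, the first two operations cost a factor $\lesssim1$.

### Claims

Fix a deterministic small-space machine $M$ and an instance $I$. Encode configurations as strings of a fixed length $S\lesssim1$. Make the transition function total: halting configurations are fixed points, and malformed or overflowing configurations go to a rejecting one. One transition takes time $\lesssim1$.

A *claim of length $s$* is a triple $(a,b,s)$. It is *true* if $s$ steps of $M$ on $I$ lead from configuration $a$ to configuration $b$. The *batch problem* for $M$ asks, given $I$ and a nonempty list of claims, whether all of them are true.

## 3. Basic tools

**Lemma 4 (slowdown).** Let $y>0$ and $y\ge z$. A problem of size $z$ with a seeded protocol of cost $y$ is in $\mathrm{Rand}(z,cy)$.

*Proof.* Reduce the seed error to $1/10$. Pad the pairs $(I,r)$ to a length $p(n)\lesssim n^y$ that bounds Arthur's time. The padded version of $V$ is a language with a linear-time protocol, so (H) gives an algorithm for it. Reduce this algorithm's error to $1/10$.

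On input $I$, choose and store a random $r$. Run the algorithm on the padded pair, supplying its bits on demand. This takes time $\lesssim p(n)^c\lesssim n^{cy}$ and space $\lesssim p(n)^\delta\lesssim1$. ∎

We use Nisan's generator [Ni] in the following form. It produces $T$ bits that fool read-once branching programs of width $2^S$ to within any fixed constant error. Its seed has length $O((S+\log T)\log T)$. Each output bit is computable in time polynomial in the seed length.

**Lemma 5 (fixing the coins).** Suppose $P$ has a bounded-error small-space algorithm with time bound $T(I)\le\mathrm{poly}(n)$. Then there is a problem $Q$ with the following properties.

1. Its instances are triples $(I,\rho,v)$ with $|\rho|,|v|\lesssim1$.
2. It has a deterministic small-space algorithm running in time $\lesssim T(I)$.
3. A seeded protocol for $Q$ with proof length $m(I)\ge1$ and time $t(I)$ yields one for $P$ with proof length $\lesssim m(I)$ and time $\lesssim t(I)$.

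*Proof.* Replace the algorithm's coins by Nisan's generator, and take the majority of $O(\log n)$ independent runs. This gives a deterministic small-space machine $G(I,v)$ with time $\lesssim T(I)$ and $|v|=\ell\lesssim1$. For each $I$, it errs on less than a $1/(\ell+2)$ fraction of the strings $v$.

We now use Lautemann's shifts [L]. For $\rho=(\rho_1,\dots,\rho_{\ell+2})$ with each $\rho_j\in\{0,1\}^\ell$, put $(I,\rho,v)\in Q$ if $G(I,v\oplus\rho_j)$ accepts for every $j$.

If $I\in P$, a union bound over $j$ shows that for every $\rho$ some $v$ works. If $I\notin P$, the probability over $\rho$ that some $v$ works is at most $2^\ell2^{-(\ell+2)}=1/4$.

Take a seeded protocol for $Q$, with set $V_Q$ and seed error reduced to $2^{-\ell-2}$. Use $(\rho,r)$ as the seed for $P$, and let
$$V=\{(I,(\rho,r)):\exists v\ ((I,\rho,v),r)\in V_Q\}.$$
Then (S1) holds. A union bound over $v$ shows that the seed error is at most $1/4+1/4$. ∎

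**Lemma 6 (batching).** Let $y>0$ and $y\ge z$. Suppose every problem in $\mathrm{Det}(z,t)$ has a seeded protocol of cost $y$. Let $M$ be a deterministic small-space machine on instances of size $z$. Then its batch problem, for $\lesssim n^y$ claims of length $\lesssim n^t$, has a bounded-error small-space algorithm with time $\lesssim n^{cy}$.

*Proof.* Deciding that a single claim is false is in $\mathrm{Det}(z,t)$. Take a seeded protocol for this problem, with set $V$ and seed error at most $1/(2u_{\max})$, where $u_{\max}$ bounds the number of claims.

Accept a list with seed $r$ if some claim in it belongs to $V$ with seed $r$. Merlin names that claim. By a union bound, this is a seeded protocol of cost $y$ for the complement of the batch problem. Apply Lemma 4 and negate the answer. ∎

**Lemma 7 (Grover verification [MW]).** Suppose Arthur is quantum, and $P$ has a deterministic small-space algorithm with time $T=T(I)$. For any explicit, polynomially bounded $u=u(I)\ge1$, the problem $P$ has a protocol with proof length $\lesssim u$ and time $\lesssim|I|+u+T/\sqrt u$.

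*Proof.* Merlin sends $u+1$ checkpoints spaced $\lceil T/u\rceil$ steps apart. Arthur checks that the first is initial and the last is accepting. He then searches for an incorrect segment using Grover's algorithm [G, BBHT], which makes $O(\sqrt u)$ segment tests.

A test loads two checkpoints by queries to the proof. Each machine step is a circuit of size $\lesssim1$ together with an input query. The test can therefore be computed and uncomputed reversibly in time $\lesssim\lceil T/u\rceil$. ∎

The lower bounds come from improving $\gamma$ in the following statement.

> $\mathrm{Speed}(\gamma)$: for every rational $y>0$, every problem in $\mathrm{Det}(0,\gamma y)$ has a seeded protocol of cost $y$.

It suffices to prove this for one $y$. To pass to another value $y'$, replace the scale $n$ by $\lceil n^{y'/y}\rceil$ and store the old scale in $X$. The statement $\mathrm{Speed}(1)$ holds because Arthur can run the algorithm himself.

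**Lemma 8.** If $\gamma>c$, then $\mathrm{Speed}(\gamma)$ contradicts (H).

*Proof.* Lemma 5, $\mathrm{Speed}(\gamma)$ and Lemma 4 give
$$\mathrm{Rand}(0,d)\subseteq\mathrm{Rand}(0,cd/\gamma)\qquad(d>0).$$
A fixed number of iterations gives $\mathrm{Rand}(0,c^2)\subseteq\mathrm{Rand}(0,1/4)$.

Let $k=1/\delta\ge2$, and let $m$ denote input length. By the standard diagonalization for alternating time (see [vM]), there is a language
$$A\in\Sigma_2\mathsf{TIME}[m^k]\setminus\Pi_2\mathsf{TIME}[m^{0.9k}].$$
With scale $n=m^k$, this is a problem of size $0$.

After the existential guess, what remains is a co-nondeterministic predicate of size $1$ and time $\lesssim n$. Lemma 4, applied to its complement, puts it in $\mathrm{Rand}(1,c)$. Thus $A$ has a protocol of cost $c$, and Lemma 4 gives $A\in\mathrm{Rand}(0,c^2)\subseteq\mathrm{Rand}(0,1/4)$.

So $A$ has a bounded-error algorithm with time $O(n^{1/4+K\delta})$, where $K$ is independent of $\delta$. Choose $\delta$ with $K\delta\le1/12$. Lautemann's simulation [L] puts bounded-error time $t$ in $\Pi_2\mathsf{TIME}[t^2\,\mathrm{polylog}\,t]$. Hence $A\in\Pi_2\mathsf{TIME}[n^{0.9}]$, a contradiction. ∎

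## 4. Verifying checkpoints with a seed fixed in advance

### 4.1 Isolating one error

Write $[N]=\{0,\dots,N-1\}$. Say that $U\subseteq[N]$ *$q$-isolates* $E\subseteq[N]$ if both of the following hold:

- $U\cap E$ is a single point $e$;
- $U\setminus\{e\}$ is covered by at most $q$ disjoint intervals of $[N]$, none of which meets $E$.

The second condition will provide the short descriptions.

**Lemma 9.** For each $\delta>0$ there is a constant $B$ with the following property. Given $N\ge1$, let $L$ be the least positive integer with $B^L\ge N$. Put $q=BL+2$ and $\Lambda=(BN)^\delta$. There are an indexed family $\mathcal U$ of subsets of $[N]$ and a distribution on it such that:

1. the family has at most $\Lambda BN$ members, and $\sum_{U\in\mathcal U}|U|\le\Lambda N$;
2. for every nonempty $E\subseteq[N]$, a random member $q$-isolates $E$ with probability at least $1/\Lambda$;
3. the family can be listed in time $O(\Lambda N\,\mathrm{polylog}\,N)$, and the index of a random member can be sampled in polylogarithmic time.

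*Proof.* Choose a power of two $b$ so large that $B=2^b$ and $R=512b(b+1)$ satisfy $R\le B^\delta$.

**One digit.** For each $j=0,\dots,b$, choose $m_j=256b\,2^j$ independent random subsets of $[B]$. Each of these *level-$j$ sets* contains each point independently with probability $2^{-j}$.

Fix $O\subseteq[B]$ of size $k\ge1$, and put $j=\lceil\log_2k\rceil$. A level-$j$ set meets $O$ in exactly one point with probability
$$k2^{-j}(1-2^{-j})^{k-1}\ge\frac1{2\mathrm e}>\frac16.$$
By the Chernoff bound, the probability that fewer than $m_j/12$ level-$j$ sets do so is at most $\exp(-m_j/48)\le B^{-5k}$. The sum of these bounds over all nonempty $O$ is at most $\sum_{k\ge1}B^{-4k}<1/4$.

Each point lies in $R/2$ sets in expectation. The probability that some point lies in more than $R$ sets is at most $B\exp(-R/6)<1/4$.

Fix a family for which neither failure occurs. It has at most $RB$ members and is a constant-size object, so it can be hardwired into a machine.

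To sample from it, choose $j'$ uniformly from $[2b]$, and then choose a uniform set of level $\min(j',b)$. For every nonempty $O$, the sampled set meets $O$ in exactly one point with probability at least $1/(24b)\ge1/R$.

**Many digits.** Identify $[B^L]$ with strings of $L$ digits in base $B$, most significant first. Let $\mathcal U$ consist of the sets
$$U=(A_1\times\cdots\times A_L)\cap[N],$$
where each $A_i$ is in the one-digit family. Sample the $A_i$ independently. There are at most $(RB)^L\le\Lambda BN$ such sets, and each point lies in at most $R^L\le\Lambda$ of them. This gives (1), and enumerating the products gives (3).

For (2), construct an element of $E$ one digit at a time. Given a prefix $v$ of length $i-1$, let $O$ be the nonempty set of digits $a$ such that $va$ is a prefix of an element of $E$. This set depends only on $A_1,\dots,A_{i-1}$. With conditional probability at least $1/R$, we have $A_i\cap O=\{a\}$ for some $a$. In that case extend $v$ to $va$.

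All $L$ steps succeed with probability at least $R^{-L}\ge1/\Lambda$. They then produce a point $e\in U\cap E$.

At each step, every digit $a'\in O\setminus\{a\}$ determines an interval, consisting of the numbers with prefix $va'$. This interval misses $U$, because $a'\notin A_i$. There are at most $BL$ such intervals in total, and they cover $E\setminus\{e\}$.

Deleting these intervals and the point $e$ from $[N]$ leaves at most $BL+2$ intervals. They cover $U\setminus\{e\}$ and miss $E$. ∎

### 4.2 The checkpoint lemma

A seeded protocol for the batch problem is sound only for lists chosen independently of the seed. The next lemma applies it to checkpoints that Merlin chooses after seeing the seed, at a cost of only a factor $\lesssim1$ in time.

**Lemma 10.** Let $M$ be a deterministic small-space machine on instances of size $z\le\tau$. Let $s,N_0,\mu\ge1$ be explicit, polynomially bounded functions of $n$, with $s,N_0$ integral and $N_0\mu\lesssim n^\tau$.

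Suppose the batch problem for $M$, for lists of $u\le N_0$ claims of length $s$, has a seeded protocol with proof length $\lesssim u\mu$ and time $\lesssim n^\tau$. Then the problem

> given $I$ and $1\le N\le N_0$, does $M$ accept $I$ within $Ns$ steps?

has a seeded protocol with proof length $\lesssim N\mu$ and time $\lesssim n^\tau$.

*Proof.* Fix $I$ and $N$. Let $F$ be the map that advances a configuration by $s$ steps. Take $\mathcal U,q,\Lambda$ from Lemma 9, and note that $q,\Lambda\lesssim1$.

For a sequence of configurations $w=(w_0,\dots,w_N)$, define
$$E(w)=\{i\in[N]:F(w_i)\ne w_{i+1}\},\qquad w[U]=\big((w_i,w_{i+1},s)\big)_{i\in U}.$$
Call $w$ a *path* if $E(w)$ is empty. A path may start at any configuration.

**Step 1: simple lists.** A *description* consists of:

- the index of a set $U\in\mathcal U$, and a point $e\in U$;
- two configurations $a,b$ with $F(a)\ne b$;
- at most $q$ disjoint intervals of $[N]$ covering $U\setminus\{e\}$, with a configuration $C_J$ for each interval $J$.

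A description defines a list indexed by $U$. The claim at $e$ is $(a,b,s)$. If $i\in U\setminus\{e\}$ lies in the interval $J$ with left endpoint $j$, the claim at $i$ is
$$\big(F^{i-j}(C_J),\,F^{i-j+1}(C_J),\,s\big).$$
Call these lists *simple*. Every simple list contains a false claim. There are at most $2^h$ simple lists, for an explicit bound $h=h(n)\lesssim1$, since a description takes $O(q(S+\log n))$ bits.

We have the following key property:
$$\text{if }U\text{ $q$-isolates }E(w),\text{ then }w[U]\text{ is simple.}\tag{1}$$
To see this, use the point $e$ and the intervals from the definition of isolation. Take $(a,b)=(w_e,w_{e+1})$, and take $C_J=w_j$ for an interval $J$ with left endpoint $j$. Since $J$ contains no error, $w$ follows $F$ throughout $J$.

**Step 2: the set to be verified.** Take the seeded protocol for the batch problem, with set $V$ and seed error reduced to $2^{-h-1}$. Call a seed $r$ *bad* for $(I,N)$ if $((I,\sigma),r)\in V$ for some simple list $\sigma$. The collection of simple lists does not depend on $r$. By a union bound, at most half of the seeds are bad.

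Define
$$V'=\{((I,N),r):M\text{ accepts }I\text{ within }Ns\text{ steps, or }r\text{ is bad for }(I,N)\}.$$
This set satisfies (S1) and (S2). It remains to give a protocol for $V'$ that has bounded error for every seed.

**Step 3: the path test.** Put $\beta=1/(10(q+2))$. To show that $w$ is a path, Merlin supplies, for every nonempty $U\in\mathcal U$, the list $w[U]$ and a proof that $((I,w[U]),r)\in V$.

Arthur checks directly that all the lists agree with $w$. He then samples $k=\lceil\Lambda\ln(2/\beta)\rceil$ members of $\mathcal U$ with fresh randomness. For each nonempty one, he runs the verifier for $V$ with error reduced to $\beta/(2k)$. The test passes if all these runs accept.

By Lemma 9, the proof length is $\lesssim\sum_U|U|\mu\lesssim N\mu$. Since $k\lesssim1$, the time is $\lesssim N\mu+n^\tau\lesssim n^\tau$. The test has two properties.

- **(a)** If $w$ is a path, then for *every* seed, some proof passes with probability at least $1-\beta$. Indeed, all claims in all the lists are true, so (S1) applies.
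- **(b)** If $w$ is not a path and $r$ is not bad, every proof passes with probability at most $\beta$. Except with probability $\beta/2$, some sampled $U$ $q$-isolates $E(w)$. By (1), its list is simple, so the corresponding pair is outside $V$. That run accepts with probability at most $\beta/2$.

**Step 4: the protocol for $V'$.** Merlin chooses one of two branches.

*Branch A: the machine accepts.* Merlin supplies $w$. Arthur checks that $w_0$ is initial and $w_N$ is accepting, and applies the path test.

*Branch B: the seed is bad.* Merlin supplies:

- a purported description, and the list $\sigma$ it is said to define;
- purported paths starting at $a$ and at each $C_J$, at most $q+1$ in all, with their proofs for the path test;
- a proof that $((I,\sigma),r)\in V$.

Arthur checks the format of the description and the starting point of each sequence. He applies the path test to each sequence. Using the sequences as tables of the iterates of $F$, he checks that $F(a)\ne b$ and that $\sigma$ is the described list. Finally he runs the verifier for $V$ on $((I,\sigma),r)$, with error $\beta$.

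Both branches have proof length $\lesssim N\mu$ and time $\lesssim n^\tau$.

*Completeness.* If $M$ accepts, Merlin uses Branch A. If $r$ is bad, he uses Branch B with a simple list that witnesses this. In either case he supplies true paths. Property (a) holds even for bad seeds, so Arthur accepts with probability at least $1-(q+2)\beta=9/10$.

*Soundness.* Suppose $((I,N),r)\notin V'$. Then $M$ does not accept and $r$ is not bad. If any supplied sequence is not a path, (b) bounds the acceptance probability by $\beta$.

Suppose instead that all supplied sequences are paths. Then Branch A fails its endpoint check. In Branch B, the direct checks pass only if $\sigma$ is simple. Since $r$ is not bad, $((I,\sigma),r)\notin V$, and the last run accepts with probability at most $\beta$. ∎

## 5. Proof of Theorem 2

It suffices to treat rational $c\in(1,2)$. Let Arthur be quantum and assume (H). We show that
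$$\mathrm{Speed}(\gamma)\ \Longrightarrow\ \mathrm{Speed}(1+\gamma/c).\tag{2}$$

Let $M$ decide a problem in $\mathrm{Det}(0,c+\gamma)$. Put $s=\lceil n^\gamma\rceil$, and choose $N_0\lesssim n^c$ such that $M$ halts within $N_0s$ steps.

By $\mathrm{Speed}(\gamma)$ and Lemma 6 with $y=1$, up to $n$ claims of length $s$ can be checked in randomized small space and time $\lesssim n^c$. A list of $u\le N_0$ claims can be split into groups of at most $n$ claims. Checking each group $O(\log n)$ times gives a bounded-error small-space algorithm with time
$$T\lesssim\lceil u/n\rceil\,n^c.$$

Apply Lemma 5 to this algorithm, and apply Lemma 7 with parameter $u$ to the resulting deterministic problem. We get a seeded protocol for the batch problem with proof length $\lesssim u$ and time $\lesssim u+T/\sqrt u$.

This time is $\lesssim n^c$. That is immediate for $u\le n$. For $n<u\le N_0$, we have
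$$T/\sqrt u\ \lesssim\ \sqrt u\,n^{c-1}\ \lesssim\ n^{3c/2-1}\ \le\ n^c,$$
because $c\le2$.

Lemma 10, with $\mu=1$ and $\tau=c$, now gives a seeded protocol of cost $c$ for the problem decided by $M$. This proves (2).

Start at $\gamma=1$. As long as $\gamma\le c$, an application of (2) increases $\gamma$ by
$$1-\gamma\,\frac{c-1}{c}\ \ge\ 2-c\ >\ 0.$$
After finitely many applications we have $\gamma>c$, and Lemma 8 gives a contradiction. ∎

## 6. Proof of Theorem 1

It suffices to treat rational $c$ with $1.8\le c<2\cos(\pi/7)$. Let Arthur be classical and assume (H).

The number $2\cos(\pi/7)$ is the largest root of $x^3-x^2-2x+1$, and this polynomial is negative at $c$. Equivalently, $c^2-1<c/(c-1)$. Fix a rational $D$ with
$$c^2-1<D<\frac c{c-1}.\tag{3}$$
Since $c\ge1.8$, we have $2.24<D<2.25$. In particular,
$$c<D<c+\tfrac12\qquad\text{and}\qquad D<c^2.\tag{4}$$

### 6.1 Computations on long inputs

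We first prove a randomized counterpart of Williams's conditional speedup [W]. The induction works because it keeps the proof length proportional to the length of the computation. Consider the following statement.

> $\mathrm{Long}(d)$: for every deterministic small-space machine $M$ on instances of size $1$, the problem "given $I$ and $T\lesssim n^d$, does $M$ accept $I$ within $T$ steps?" has a seeded protocol with proof length $\lesssim1+T/n$ and time $\lesssim n^c$.

**Lemma 11.** $\mathrm{Long}(D)$ holds.

*Proof.* $\mathrm{Long}(c)$ holds because Arthur can run $M$ himself. We show that, for $c\le d<c/(c-1)$,
$$\mathrm{Long}(d)\ \Longrightarrow\ \mathrm{Long}(1+d/c).$$
This suffices. Starting at $c$, the iterates of $d\mapsto1+d/c$ increase to $c/(c-1)$, so by (3) they pass $D$ after finitely many steps.

Put $y=d/c$, so that $1\le y<1/(c-1)<c$. Let $s=\lceil n^y\rceil$ and $\mu=s/n\ge1$. We are given $I$ and $T\lesssim n^{1+y}$. If $T\le n^c$, Arthur runs $M$ directly.

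Otherwise, include $T$ in the instance and add a clock to $M$, so that it rejects if it has not accepted after $T$ original steps. The clocked machine halts within $Ns$ steps, for an explicit $N\lesssim T/s$. Let $N_0\lesssim n$ bound $N$.

Consider the batch problem for the clocked machine, with $u\le N_0$ claims of length $s$. It has size $1$. We give it a seeded protocol with proof length $\lesssim u\mu$ and time $\lesssim n^c$. There are two cases, which Arthur distinguishes from $u$.

*Case $us\le n^d$.* A deterministic small-space machine checks all the claims in time $\lesssim us$. Apply $\mathrm{Long}(d)$ to that machine. The proof length is $\lesssim1+us/n\lesssim u\mu$.

*Case $us>n^d$.* Every problem in $\mathrm{Det}(1,y)$ trivially has a protocol of cost $y$. By Lemma 6, the batch problem therefore has a randomized small-space algorithm with time $\lesssim n^{cy}=n^d$. Apply Lemma 5 and then $\mathrm{Long}(d)$. The proof length is $\lesssim n^{d-1}\le us/n=u\mu$.

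Since $N_0\mu\lesssim n^y\le n^c$, Lemma 10 applies with $\tau=c$. It gives proof length $\lesssim N\mu\lesssim T/n$ and time $\lesssim n^c$. ∎

### 6.2 Computations on short inputs

**Lemma 12.** For $1\le\gamma\le c$,
$$\mathrm{Speed}(\gamma)\ \Longrightarrow\ \mathrm{Speed}\!\left(\frac1c+\frac{\gamma D}{c^2}\right).$$

*Proof.* Let $M$ decide a problem in $\mathrm{Det}(0,1+\gamma D/c)$. We must give this problem a seeded protocol of cost $c$. Put $s=\lceil n^{\gamma D/c}\rceil$ and $\mu=n^{c-1}$. Choose $N_0\lesssim n$ such that $M$ halts within $N_0s$ steps.

Apply $\mathrm{Speed}(\gamma)$ and Lemma 6, first with $y=D/c$ and then with $y=1$. This gives two bounded-error small-space algorithms:

- Algorithm 1 checks $\lesssim n$ claims of length $s$ in time $\lesssim n^D$.
- Algorithm 2 checks $\lesssim n$ claims of length at most $\lceil n^\gamma\rceil$ in time $\lesssim n^c$.

We use them to verify a list of $u\le N_0$ claims of length $s$, with proof length $\lesssim u\mu$ and time $\lesssim n^c$.

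*Case $u\ge\sqrt n$.* Apply Lemma 5 to Algorithm 1. The resulting deterministic problem has size $1$ and time $\lesssim n^D$, so Lemma 11 applies. The time is $\lesssim n^c$. By (4), the proof length is
$$\lesssim n^{D-1}\le u\,n^{D-3/2}\le u\mu.$$

*Case $u<\sqrt n$.* Merlin supplies intermediate configurations that divide each claim into claims of length at most $\lceil n^\gamma\rceil$. By $\gamma\le c$ and (4), the number of pieces per claim is
$$\lesssim n^{\gamma(D/c-1)}\le n^{D-c}\le\sqrt n.$$
There are thus $\lesssim n$ pieces in total. Arthur checks them by running Algorithm 2 with fresh randomness.

The original claims are all true exactly when some such subdivision has only true pieces. So this is an ordinary protocol for the batch problem. Its time is $\lesssim n^c$, and its proof length is $\lesssim u\sqrt n\le u\mu$.

Since $N_0\mu\lesssim n^c$, Lemma 10 gives the required seeded protocol of cost $c$. ∎

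To finish the proof of Theorem 1, start at $\gamma=1$. As long as $\gamma\le c$, Lemma 12 increases $\gamma$ by
$$\frac1c-\gamma\left(1-\frac D{c^2}\right)\ \ge\ \frac{1+D-c^2}{c}\ >\ 0,$$
using (3) and (4). After finitely many applications we have $\gamma>c$, and Lemma 8 gives a contradiction. ∎

## 7. Proof of Theorem 3

With one-sided error, Merlin can choose the seed of Nisan's generator himself, as in [DvM]. The argument of [MW] then goes through. All protocols in this section are ordinary ones with a quantum Arthur.

Take a rational $c$ with $2<c<(3+\sqrt3)/2$. Assume that $\mathsf{QCMATIME}[n]\subseteq\mathsf{coRTISP}[n^c,n^\delta]$ for every $\delta>0$. This implies (H). Put $\tau=2c/3>1$.

**Claim.** Let $z\le1\le y$. Suppose all problems in $\mathrm{Det}(z,t)$ have protocols of cost $y$, and all problems in $\mathrm{Det}(1,cy)$ have protocols of cost $\tau$. Then all problems in $\mathrm{Det}(z,1+t)$ have protocols of cost $\tau$.

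*Proof.* Consider sequences $w$ of $\lesssim n$ checkpoints spaced $\lceil n^t\rceil$ steps apart. The problem "$w$ has an incorrect segment on input $I$" has a protocol of cost $y$, in which Merlin names the segment.

Pad as in Lemma 4, apply the one-sided hypothesis, and replace the coins by Nisan's generator. This gives a deterministic small-space machine $G(I,w,v)$ with time $\lesssim n^{cy}$ and $|v|\lesssim1$. If $w$ has an incorrect segment, $G$ accepts for every $v$. Otherwise it rejects for some $v$.

Merlin sends $w$ and $v$, and proves at cost $\tau$ that $G(I,w,v)$ rejects. Arthur also checks the endpoints of $w$. ∎

By Lemma 7, problems in $\mathrm{Det}(1,3y/2)$ have protocols of cost $y$ for every $y\ge1$. In particular, problems in $\mathrm{Det}(1,c)$ have protocols of cost $\tau$.

Apply the claim with $z=1$, $y=d/c$ and $t=3y/2$. It extends protocols of cost $\tau$ from $\mathrm{Det}(1,d)$ to $\mathrm{Det}(1,1+3d/(2c))$. Starting at $d=c$ and iterating, we obtain such protocols for $\mathrm{Det}(1,D)$ for every $D<2c/(2c-3)$.

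We can choose such a rational $D$ with $D>c$ and $1+D>2c^2/3$. The first condition is possible because $c<5/2$. The second is possible because
$$1+\frac{2c}{2c-3}>\frac{2c^2}3\iff(2c+3)(2c^2-6c+3)<0.$$

Now apply the claim with $z=0$, $y=D/c$ and $t=\gamma y$. For protocols with empty seed, it shows that $\mathrm{Speed}(\gamma)$ implies $\mathrm{Speed}(\gamma')$, where $\gamma'=(1+\gamma D/c)/\tau$.

The difference $\gamma'-\gamma$ is affine in $\gamma$, and it is positive at both $\gamma=0$ and $\gamma=c$. So it is bounded below by a positive constant on $[0,c]$. Starting at $\gamma=1$, finitely many steps give $\gamma>c$, and Lemma 8 gives a contradiction. ∎
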